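\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dwr}{\Delta(B_{lm})/S_l\wr S_m}
\newcommand{\dring}{k[x_1,\dots,x_{lm}]^{S_l\wr S_m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rk}{Remark}[section]

\begin{document}

\title[Partitioning $\dwr$ by sorting suffixes]{A partitioning for the quotient complex $\dwr$ by sorting suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hersh's theorem that the quotient complex $\dwr$ has an explicit partitioning for all $l$ and $m$. The facets are set partitions, and we assign to each the face supported on the descents of its ``next element of the block'' map. The facet responsible for a given face is then found by sorting one list of words. We deduce a major index formula for the Hilbert series of $\dring$, and we also give a short proof that $\dwr$ is collapsible.
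\end{abstract}

\maketitle

\section{Introduction}

Let $n=lm$, and arrange the elements of $[n]=\{1,\dots,n\}$ in $m$ rows of length $l$. The permutations that carry rows to rows form the wreath product $S_l\wr S_m$. This group acts on the Boolean algebra $B_n$ of subsets of $[n]$, and so on the order complex $\Delta(B_n)$, whose faces are the chains of proper nonempty subsets. The orbits of chains are the faces of a cell complex $\dwr$. Garsia and Stanton [GS] related quotients of this kind to rings of invariant polynomials.

Hersh proved in [He1] that $\dwr$ is shellable for $l=2$. Shellability fails for $l>2$ and $m>1$, but the main construction of [He2] is a partitioning for every pair $(l,m)$. It uses a row permutation that changes along each saturated chain, governed by mutually recursive notions of similar rows and similarity blocks. To find the interval containing a face, one extends the face to a facet, relabels the rows, restricts, and extends again. A case analysis then shows that no further relabeling is needed.

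We obtain a partitioning for every $(l,m)$ from a different and simpler assignment of minimal faces. Send each element of a set partition to the next element of its block, or to an end marker if there is none, and take the descents of the resulting sequence. The condition that a face contain all of these descents turns out to be the usual recursive description of lexicographic order. Thus each face lies in exactly one interval because a set of words can be sorted in exactly one way.

The closest work since [He2] is that of Loehr and Warrington [LW], who expand plethysms of Schur functions in fundamental quasisymmetric functions (see also [OSSZ, Section 5.1]). Their formula for $h_m[h_l]$ is the enumerative counterpart of a partitioning for $\dwr$. Like them, we list the rows in lexicographic order. They then construct a standardization for matrices and a dynamic reading word, in which the order for reading a column is dictated by the next column, and they take inverse descents of this word. Our argument needs neither columns nor a reading word, and ordinary sorting replaces the standardization. Remark \ref{compare} compares the rules.

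The link between lexicographic sorting and descents is due to Gessel and Reutenauer [GR], who sort the rotations of primitive necklaces. Versions with an end marker are familiar from the Burrows--Wheeler transform and from suffix arrays (cf.\ [CDP], [KTV]), and Lemma \ref{sort} is an instance of the same idea. Adin, Elizalde, Gessel and Roichman [AEGR, Lemma 3.1] recently used the bijection of [GR] to count descents of permutations whose cycles are order-isomorphic. That covers set partitions with each block closed up into an increasing cycle, which give a different plethysm. Our contribution is the observation that leaving the blocks open, with suitably ordered end markers, partitions $\dwr$. None of the cited results is used in our proofs.

Section 2 translates faces into words. Section 3 gives the partitioning, and Section 4 treats the Hilbert series and collapsibility.

\section{Faces of the quotient complex and multisets of words}

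Fix $l,m\ge 1$. One face of $\dwr$ is contained in another if some chain in the first orbit is a subchain of some chain in the second. We count the empty chain as a face. The {\bf support} of a face is the set $S\subseteq[n-1]$ of cardinalities of the sets in any of its chains. A facet $\pi$ has exactly one face of each support $S$, which we denote by $\pi|_S$.

Given a chain $\emptyset=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_d=[n]$, write the letter $j$ on each element of $A_j\setminus A_{j-1}$. Allowing permutations within a row leaves only the multiset of letters in that row, which we record as a weakly increasing word. Allowing permutations of the rows leaves only the multiset of these words. Hence \emph{a face is a multiset of $m$ weakly increasing words of length $l$}, whose set of letters is $[d]$ for some $d$. If the support is $S$, then the $n$ letters, in weakly increasing order, are $c(1),\dots,c(n)$, where
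$$c(i)=1+|\{s\in S : s<i\}|.$$

In a facet each of the letters $1,\dots,n$ occurs once. A facet is therefore a partition $\pi=\{P_1,\dots,P_m\}$ of $[n]$ into blocks of size $l$. \emph{We always index the blocks so that $\min P_1<\cdots<\min P_m$.} Passing from a saturated chain to its subchain of support $S$ changes each letter $i$ into $c(i)$, so
\begin{equation}\label{restrict}
\pi|_S=\{c(P_1),\dots,c(P_m)\}.
\end{equation}
Here $c(P)$ is the word obtained by applying $c$ to the elements of $P$ in increasing order.

Words will be compared lexicographically.

\section{Partitioning $\dwr$}

\begin{defn}
A {\bf partitioning} of $\dwr$ is a choice of a face $G_\pi$ in each facet $\pi$ such that every face of the complex lies in exactly one of the intervals $[G_\pi,\pi]$.
\end{defn}

We use the numbers $n+1,\dots,n+m$ as {\bf markers}, one for the end of each block.

\begin{defn}
Let $\pi=\{P_1,\dots,P_m\}$ be a facet. The {\bf successor} $\sigma(i)$ of $i\in P_r$ is the least element of $P_r\cup\{n+r\}$ greater than $i$. The {\bf descent set} of $\pi$ is
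$$D(\pi)=\{i\in[n-1] : \sigma(i)>\sigma(i+1)\}.$$
\end{defn}

\begin{examp}\label{table}
The ten facets of $\Delta(B_6)/S_3\wr S_2$ have the following successor sequences $\sigma(1)\cdots\sigma(6)$ and descent sets. The markers are $7$ and $8$.
$$
\begin{array}{ccc@{\qquad\qquad}ccc}
\pi&\sigma&D(\pi)&\pi&\sigma&D(\pi)\\ \hline
123|456&237568&\{3\}&135|246&345678&\emptyset\\
124|356&245768&\{4\}&136|245&346587&\{3,5\}\\
125|346&254678&\{2\}&145|236&436578&\{1,3\}\\
126|345&264587&\{2,5\}&146|235&435687&\{1,5\}\\
134|256&354768&\{2,4\}&156|234&534867&\{1,4\}
\end{array}
$$
\end{examp}

\begin{thm}\label{main}
For all $l,m\ge1$, the faces $G_\pi=\pi|_{D(\pi)}$ give a partitioning of $\dwr$.
\end{thm}

\begin{proof}
A face $F$ of support $S$ lies in $[G_\pi,\pi]$ exactly when $\pi|_S=F$ and $D(\pi)\subseteq S$. Proposition \ref{cover} below produces such a facet $\pi$, and Proposition \ref{unique} shows that it is the only one.
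\end{proof}

Both propositions rest on a restatement of the condition $D(\pi)\subseteq S$. Fix $S$, and extend $c$ to a weakly increasing function on $[n+m]$ by letting it fix each marker. For a facet $\pi$, define the {\bf tail} of $i\in[n+m]$ to be the word
$$t(i)=c(i)\,c(\sigma(i))\,c(\sigma^2(i))\cdots,$$
which ends when a marker has been written. Thus the tails are the nonempty suffixes of the words $c(P_r\cup\{n+r\})$, and $t(i)=c(i)\,t(\sigma(i))$ for $i\le n$.

\begin{lem}\label{sort}
We have $D(\pi)\subseteq S$ if and only if $t(1)<t(2)<\cdots<t(n+m)$.
\end{lem}

\begin{proof}
Suppose the tails increase, and let $i\in[n-1]\setminus S$. Then $c(i)=c(i+1)$, and deleting this common first letter from $t(i)<t(i+1)$ gives $t(\sigma(i))<t(\sigma(i+1))$. Hence $\sigma(i)<\sigma(i+1)$.

Conversely, suppose $D(\pi)\subseteq S$. We show that $t(i)<t(j)$ for all $j>i$, by downward induction on $i$. This is clear if $c(i)<c(j)$. If $c(i)=c(j)$, then $j\le n$ and none of $i,\dots,j-1$ lies in $S$, so none is a descent. As $\sigma$ is injective, we get $i<\sigma(i)<\sigma(j)$. By induction $t(\sigma(i))<t(\sigma(j))$, and restoring the common first letter gives $t(i)<t(j)$.
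\end{proof}

Now let $F$ be a face of support $S$, with words $u_1\le\cdots\le u_m$. Append the marker $n+r$ to $u_r$ and call the result $w_r$, so that $w_1<\cdots<w_m$. These words have $n+m$ nonempty suffixes in all, any two of which differ in length or in last letter. Sort them:
$$T_1<T_2<\cdots<T_{n+m}.$$
This list depends only on $F$.

\begin{prop}\label{cover}
The sets $P_r=\{i\in[n] : T_i\text{ ends in }n+r\}$ are the blocks of a facet $\pi$ with $\pi|_S=F$ and $D(\pi)\subseteq S$.
\end{prop}

\begin{proof}
The first letters of $T_1,\dots,T_{n+m}$ are the letters of $w_1,\dots,w_m$ in weakly increasing order, so $T_i$ begins with $c(i)$. In particular $T_{n+r}$ is the one-letter word $n+r$, and $P_r$ indexes the other $l$ suffixes of $w_r$.

Deleting the first letter of a weakly increasing, nonconstant word makes it larger. The suffixes of $w_r$ therefore occur in the list from longest to shortest. Reading their first letters gives $c(P_r)=u_r$, so $\pi|_S=F$ by \eqref{restrict}. It also follows that $T_{\min P_r}=w_r$, so the blocks are indexed by increasing minima, as required. Finally, deleting the first letter of $T_i$ leaves $T_{\sigma(i)}$ for each $i\le n$. Hence $t(i)=T_i$ for all $i$, and Lemma \ref{sort} gives $D(\pi)\subseteq S$.
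\end{proof}

\begin{examp}
Take $F=\{113,122\}$ in $\Delta(B_6)/S_3\wr S_2$, which is the face considered in [He2, Example 5.3]. Its support is $\{3,5\}$. The suffixes of $1137$ and $1228$ are sorted as
$$1137<1228<137<228<28<37<7<8.$$
Among the first six, those ending in $7$ are in positions $1,3,6$. So $\pi=136|245$, and indeed $D(\pi)=\{3,5\}$.
\end{examp}

\begin{prop}\label{unique}
No other facet $\pi'$ satisfies $\pi'|_S=F$ and $D(\pi')\subseteq S$.
\end{prop}

\begin{proof}
Let $\pi'=\{Q_1,\dots,Q_m\}$ satisfy both conditions. Its tails increase, by Lemma \ref{sort}. Comparing the tails of $\min Q_1<\cdots<\min Q_m$ gives $c(Q_1)\le\cdots\le c(Q_m)$, so $c(Q_r)=u_r$ by \eqref{restrict}. The tails of $\pi'$ are thus the suffixes of $w_1,\dots,w_m$ in increasing order, that is, $t(i)=T_i$. An element $i\in[n]$ belongs to $Q_r$ exactly when $t(i)$ ends in $n+r$, so $Q_r=P_r$.
\end{proof}

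This completes the proof of Theorem \ref{main}.

\begin{rk}\label{compare}
Let $\operatorname{col}(i)$ be the position of $i$ within its block. In our notation, the statistic of [LW] for $h_m[h_l]$ is the descent set of the sequence of pairs $(\operatorname{col}(i),\sigma(i))$. The relative transpose order used in [He2, Theorem 5.1] also compares $\operatorname{col}(i)$ first, and breaks ties with the changing row permutation. Both rules give $124|356$ the descent set $\{2,4\}$, whereas ours gives $\{4\}$. So Theorem \ref{main} provides a new partitioning, and shows that the column comparison can be dropped altogether.
\end{rk}

\section{Hilbert series and collapsibility results}

Hersh remarks in [He2] that one would like a simpler formula for the Hilbert series of $\dring$ than the one her partitioning provides. Theorem \ref{main} gives the following, where $\operatorname{maj}(\pi)$ is the sum of the elements of $D(\pi)$.

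\begin{cor}
Over any field $k$, the Hilbert series of $\dring$ is
$$\frac{\sum_\pi q^{\operatorname{maj}(\pi)}}{(1-q)(1-q^2)\cdots(1-q^n)},$$
summed over the partitions $\pi$ of $[n]$ into $m$ blocks of size $l$.
\end{cor}

\begin{proof}
The orbit sums of monomials are a basis for the invariants. Write $x_A=\prod_{i\in A}x_i$. Each monomial is uniquely a nonnegative power of $x_{[n]}$ times a product of positive powers of the $x_A$, with $A$ running over a chain of proper nonempty subsets. The Hilbert series is therefore
$$\frac1{1-q^n}\sum_F\ \prod_{s\in\operatorname{supp}(F)}\frac{q^s}{1-q^s},$$
summed over the faces $F$ of $\dwr$. The interval $[G_\pi,\pi]$ has one face for each support containing $D(\pi)$, so it contributes $q^{\operatorname{maj}(\pi)}/\prod_{s=1}^{n-1}(1-q^s)$ to the sum.
\end{proof}

For instance, Example \ref{table} gives the numerator $1+q^2+q^3+2q^4+q^5+2q^6+q^7+q^8$ for $S_3\wr S_2$.

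The description of faces by words also yields a short proof of [He2, Theorem 4.1], independent of Section 3. The pairing of faces below is modelled on the cone points that Hersh uses there.

\begin{thm}[Hersh]
If $lm>1$, then $\dwr$ is collapsible.
\end{thm}

\begin{proof}
For $l=1$ the complex is a simplex, so let $l\ge2$. The codimension one faces of a face are obtained by \emph{merging} two of its letters $b$ and $b+1$, that is, by subtracting $1$ from every letter greater than $b$. Write the largest word of a face $F$ as $va$, where $a=a(F)$ is a letter and $v=v(F)$ has length $l-1$. Call $F$ \emph{upper} if $a$ occurs only once in all of $F$, and \emph{lower} otherwise.

For $F$ lower, form $F^+$ by adding $1$ to every letter greater than $a$ and to the last letter of one copy of $va$. A word smaller than $va$ is unchanged up to and including its first difference from $va$. So $F^+$ is upper, with largest word $v(a+1)$, and merging $a$ with $a+1$ recovers $F$. Conversely, take any upper face, with largest word $v(a+1)$. The letters of $v$ are at most $a$, so $a\ge1$. Merging $a$ with $a+1$ leaves every other word unchanged up to and including its first difference from $v(a+1)$, and so gives a lower face with largest word $va$. Hence the pairs $\{F,F^+\}$ partition the set of faces.

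Order the pairs lexicographically by $(v(F),\dim F,-a(F))$, breaking ties arbitrarily. The first pair consists of the empty face and a vertex. We claim that each codimension one face $E\ne F$ of $F$ or $F^+$ belongs to an earlier pair. Granting this, each initial segment of the pairs is a subcomplex, and removing pairs in reverse order collapses the complex to that vertex.

Merging increases no letter, so $v(E)\le v$, and we may assume $v(E)=v$. If $E$ is a face of $F$, or if $E$ is upper, then the lower member of its pair has smaller dimension than $F$. In the remaining case, $E$ is lower and comes from $F^+$ by one merge. Its largest word is the image of a word whose first $l-1$ letters are termwise at least those of $v$, hence equal to them by the maximality of $v$. So the merge fixes $v$, and the largest word of $E$ is the image of $v(a+1)$. Since $E$ is lower, the letter $a+1$ has been merged with another letter, which must be $a+2$ because $E\ne F$. Thus $\dim E=\dim F$ and $a(E)=a+1$, proving the claim.
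\end{proof}

\end{document}
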